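\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bfe}{\mathbf e}

\begin{document}
\begin{frontmatter}

\title{Pad\'e Theory of Resonance Poles with Guaranteed Errors and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pad\'e determinations of resonance poles rest on de Montessus de Ballore's theorem, which needs the number of poles as an input and gives no error bound at finite order. We show that both limitations disappear if unitarity is combined with a crude bound on the partial wave in the physical sheet. Diagonal approximants then converge to all the poles of the adjacent sheet, however broad or numerous, with an explicit error bound and without spurious poles in the limit. At each order, one algebraic inequality encloses the poles and cannot be improved under these assumptions. No method based on the same phase-shift data converges faster, beyond a constant factor. For $N$ measurements with Gaussian errors, a Pad\'e fit locates a simple pole within $N^{-\omega/2}$, where $\omega$ is a harmonic measure. This rate is also proved to be optimal.
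\end{abstract}

\end{frontmatter}

\section{Introduction}

The mass and width of a hadronic resonance are defined by a pole on an unphysical Riemann sheet, whereas experiments only reach the real energy axis. Every determination of these parameters thus involves an analytic continuation, whose error is the hardest one to assess.

Sanz-Cillero~\cite{SC} proposed to perform it with one-pole Pad\'e approximants (PA) $P^N_1$ centered between two thresholds. By de Montessus de Ballore's theorem, they converge to the resonance if it is the only singularity in a disk around the center. The method was extended to a prescribed number of poles and to a conformal variable~\cite{MSC}, and applied to the $f_0(500)$ and to strange resonances~\cite{MRS,PRR17}. Its error is estimated from the difference between consecutive orders. However, inputs that can hardly be told apart on the real axis were found to give noticeably different poles~\cite{CMRS}. Continued fractions~\cite{Schl,PRR23,PRR26} dispense with the number of poles, but their errors are also estimated from stability. Fits to noisy data develop spurious poles as well~\cite{DDM}.

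Stabilizing a pole search with an a priori bound is an old idea~\cite{Miller,CCPS}. The closest recent work is that of Salg, Romero-L\'opez and Jay~\cite{SRJ}, who bound the continuation of the inverse $K$ matrix by Nevanlinna--Pick interpolation. Their bounds require that function to be free of singularities in a region that reaches into the second sheet, and its range there is estimated from a fit. Contour counts of poles have been studied for data on a full circle~\cite{DY}. Optimal power laws for noisy extrapolation are known for linear classes of analytic functions~\cite{DT,Tref,GH}.

Here nothing is assumed about the unphysical sheet or about the sign of the left-hand discontinuity. We obtain an explicit error bound at every order, a sharp enclosure of the poles, and matching upper and lower bounds on the attainable precision, both for exact and for noisy data. To our knowledge, these results were not available for resonance poles.

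Several ingredients are classical. Making $\tan\delta$ a Pick function by adding a known phase goes back to Wigner and van Kampen~\cite{Wigner,vK}, and related Schwarz--Pick inequalities are used in the $S$-matrix bootstrap~\cite{flux}. The continued fraction is that of Julia and Nevanlinna~\cite{AY}. The convergence of PAs to Markov functions, also with additional poles or several nodes, is well studied~\cite{Gonchar,GL}. The quantitative results below come from a comparison inequality (Lemma~\ref{l:comp}) which holds uniformly over amplitudes with any number of resonances.

The approximants and their error are derived in Sec.~2. The limits that apply to any method are discussed in Sec.~3. The poles are determined in Sec.~4, first from exact and then from noisy data.

\section{Pad\'e approximants and the elastic phase-shift}

Let $S=e^{2i\delta}$ be a partial wave, unitary between two thresholds $s_{th}$ and $\widetilde s_{th}$. Take a simply connected region of the physical sheet that has this interval as a boundary arc. Map it conformally onto the half-plane $\im z>0$, with the interval going to $(-1,1)$. We will also use
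\begin{equation}
\theta=t+iy=\ln\frac{1+z}{1-z},\qquad w=\tanh\frac\theta4 .
\end{equation}
The region becomes the strip $\Sigma_+=\{0<y<\pi\}$, and the interval becomes the real axis. The doubled strip $\Sigma=\{|y|<\pi\}$ is the disk $|w|<1$. We write $F^\#(\theta)=\overline{F(\bar\theta)}$, and likewise in $z$.

Unitarity continues $S$ to the lower half of $\Sigma$ as $1/S^\#$. Hence the resonance poles are the mirror images of the zeros $\theta_p$ of $S$ in $\Sigma_+$, and we will look for these zeros. By Watson's theorem they also give the poles of the form-factor, $F^{II}=F/S$. If several two-body channels are open and all are measured, $S$ stands for the determinant of their $S$ matrix and $\delta$ for the sum of the eigenphases.

We denote by $\cA(M,\Delta)$ the class of functions such that
\begin{itemize}
\item[(A)] $S$ is analytic in $\Sigma_+$ and continuous up to the real axis, where $S=e^{2i\delta}$ with $\delta$ real and continuous;
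\item[(B)] $|S|\le M$ in $\Sigma_+$;
\item[(C)] $\delta(t')-\delta(t)\le\Delta$ for all $t<t'$.
\end{itemize}
For the true amplitude, $M$ and $\Delta$ are taken strictly larger than the corresponding suprema. The rise $\Delta$ is observable, so the only theoretical input beyond analyticity is $M$.

Known singularities are removed beforehand by factors which are unimodular on $(-1,1)$. A bound-state pole at $z_b$ is cancelled by $(z-z_b)/(z-\bar z_b)$. A growth like $|z|^p$ at infinity is cancelled by the zero-free factor $e^{ip\arcsin z}$. Replacing $z$ by $(z-c)/(1-cz)$ in this factor, with $-1<c<1$, does the same at the boundary point $1/c$.

\subsection{The method: a unitary continued fraction}

The three-lines theorem gives $|S|\le M^{y/\pi}$. Therefore
\begin{equation}
f=e^{i\lambda\theta}S,\qquad \lambda=\frac{\ln M}{\pi},
\end{equation}
obeys $|f|\le1$ in $\Sigma_+$. On the real axis $f=e^{2i\varphi}$, where $\varphi=\delta+\lambda t/2$ is analytic by reflection and non-decreasing by the Cauchy--Riemann equations. Moreover,
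\begin{equation}
h_0=\tan\varphi=i\,\frac{1-f}{1+f}
\end{equation}
is a Pick function of $z$, that is, $\im h_0\ge0$ for $\im z>0$.

We need two standard facts about a non-constant Pick function $h$ which is real and meromorphic on $(-1,1)$~\cite[Sec.~3]{AY}. First, if $h=\tan\varphi$ there, then $\varphi'>0$, also at the poles of $h$. Second, subtracting the principal part at a real pole leaves a Pick function.

Choose nodes $x_j=\tanh(t_j/2)\in(-1,1)$, $j=1,\dots,n$, with repetitions allowed. Starting from $\varphi_0=\varphi$, define
\begin{equation}\label{step}
\alpha_j=\varphi_{j-1}(x_j),\qquad
\frac1{\beta_j}=\frac{d\varphi_{j-1}}{dz}(x_j),\qquad
h_j=\tan\varphi_j=-\cot(\varphi_{j-1}-\alpha_j)-\frac{\beta_j}{x_j-z}.
\end{equation}
Then $\beta_j>0$, and $h_j$ is a Pick function regular at $x_j$. No $h_j$ is constant. Otherwise $f$ would be rational and unimodular on the whole real $z$ axis, which contradicts $\sup|S|<M$. Each step uses up two Taylor orders at its own node. The $\alpha_j,\beta_j$ therefore depend only on $2n$ real \emph{data}: $\delta$ modulo $\pi$ and its first $2m-1$ derivatives at each node of multiplicity $m$.

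Inverting (\ref{step}), $h_{j-1}$ is the M\"obius transform of $h_j$ with matrix
\begin{equation}
A_j=\begin{pmatrix}\sin\alpha_j&-\cos\alpha_j\\ \cos\alpha_j&\sin\alpha_j\end{pmatrix}
\begin{pmatrix}1&\beta_j/(x_j-z)\\0&1\end{pmatrix}.
\end{equation}
For $\im z>0$ this transform sends the closed upper half-plane, infinity included, into itself. With $A=A_1\cdots A_n$, $a=A_{21}+iA_{11}$ and $b=A_{22}+iA_{12}$, one has
\begin{equation}\label{T}
f=T_z(h_n(z)),\qquad T_z(\tau)=\frac{a(z)\,\tau+b(z)}{a^\#(z)\,\tau+b^\#(z)},
\end{equation}
and $T_z$ sends that half-plane onto a closed disk contained in the unit disk. Our approximants replace the unknown remainder by a real constant:
\begin{equation}
S_{n,\tau}(\theta)=e^{-i\lambda\theta}\,T_z(\tau),\qquad \tau\in\mathbb R\cup\{\infty\}.
\end{equation}
They satisfy (A) and (B) exactly, and $T_z(\tau)$ is rational in $z$ of degree at most $n$.

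\subsection{Theoretical uncertainties: comparing two amplitudes}

The difference of two amplitudes has poles in $\Sigma$ at unknown places. We remove them with a function of Jost--Omn\`es type, whose size is controlled by the phase alone. Let $\kappa=\cot(y/4)$.

\begin{lemma}\label{l:comp}
Let $S_k\in\cA(M,\Delta_k)$, $k=1,2$. There is a function $D$, analytic in $\Sigma$, with $|D|\le1$ there and $|D|\le|\sin(\delta_1-\delta_2)|$ on the real axis, such that
\begin{equation}\label{comp}
|S_1-S_2|\le 2M\,\kappa^{(\Delta_1+\Delta_2)/\pi}\,|D|\qquad\text{in }\Sigma_+ .
\end{equation}
\end{lemma}

\begin{proof}
For $S\in\cA(M,\Delta)$ and $\theta\in\Sigma_+$, put
\begin{equation}\label{J}
J(\theta)=\exp\left\{-i\varphi(0)+\frac1\pi\int_{-\infty}^{\infty}\Big[\ln\tanh\frac{\theta-t'}4-i\pi\,\mathbf 1_{t'>0}\Big]\,d\varphi(t')\right\},
\end{equation}
where the argument of the $\tanh$ lies in $(0,\pi)$. The bracket decays exponentially and $\varphi$ grows at most linearly, so the integral converges. Since $\varphi$ is smooth, $J$ is continuous up to the real axis, and $d\varphi\ge0$ gives $|J|\le1$.

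For real $\theta$ the argument of the $\tanh$ is $\pi\mathbf 1_{t'>\theta}$. Hence $\arg J=-\varphi$ and $fJ=\bar J$ there. By Morera's theorem, $(fJ)^\#$ continues $J$ analytically to the rest of $\Sigma$. Thus $|J|\le1$ in $\Sigma$, and $J^\#=fJ$ in $\Sigma_+$.

To bound $J$ from below, consider
\[
g(t')=-\ln\Big|\tanh\frac{\theta-t'}4\Big|
=\frac12\ln\frac{\cosh\frac{t-t'}2+\cos\frac y2}{\cosh\frac{t-t'}2-\cos\frac y2}
=2\sum_{k\ \rm odd}\frac{e^{-k|t-t'|/2}}{k}\cos\frac{ky}2 .
\]
It decreases with $|t-t'|$, its maximum is $\ln\kappa$, and $\int g\,dt'=8\sum_{k\ \rm odd}k^{-2}\cos(ky/2)=\pi(\pi-y)$. Each set $\{g>r\}$ is an interval $I_r$, over which $\varphi$ rises by at most $\Delta+\lambda|I_r|/2$. Integrating over $0<r<\ln\kappa$ yields
\begin{equation}\label{Jlow}
-\ln|J(\theta)|=\frac1\pi\int g\,d\varphi\le\frac\Delta\pi\ln\kappa+\frac\lambda2(\pi-y).
\end{equation}
Now take
\begin{equation}\label{D}
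D=\frac{J_1^\#J_2-J_1J_2^\#}{2i}=\frac{e^{i\lambda\theta}J_1J_2}{2i}\,(S_1-S_2).
\end{equation}
The first form is analytic and bounded by 1 in $\Sigma$. The second equals $|J_1J_2|\sin(\delta_1-\delta_2)$ on the real axis. Together with (\ref{Jlow}) and $e^{\lambda\pi}=M$, it gives (\ref{comp}).
\end{proof}

\begin{theorem}\label{t:pade}
For all $n$, all nodes, all real $\tau$ and all $\theta\in\Sigma_+$,
\begin{equation}\label{main}
|S(\theta)-S_{n,\tau}(\theta)|\ \le\ \cE_n(\theta)\equiv
2M\Big(\cot\frac y4\Big)^{1+2\Delta/\pi}\prod_{j=1}^n\Big|\tanh\frac{\theta-t_j}4\Big|^2 .
\end{equation}
Except for finitely many $\tau$, $S_{n,\tau}$ reproduces the data and belongs to $\cA(M,\Delta+\pi)$.
\end{theorem}

\begin{proof}
On $(-1,1)$, let $\bv_j=(\sin\varphi_j,\cos\varphi_j)^T$. The vector $A_j\bv_j$ is parallel to $\bv_{j-1}$. It has a simple pole at $x_j$, since $\cos\varphi_j(x_j)\ne0$, and is finite and non-zero elsewhere. So $A\bv_n$ is parallel to $\bv_0$ and has a pole of order exactly $m$ at a node $x_*$ of multiplicity $m$. In particular, $A_*=\lim_{z\to x_*}(z-x_*)^mA$ satisfies $A_*\bv_n(x_*)\ne0$.

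Let $\bfe$ be a unit vector along $(\tau,1)^T$, and write $T_z(\tau)=e^{2i\psi}$ with $\psi$ continuous. Then $A\bfe$ is parallel to $(\sin\psi,\cos\psi)^T$, and $\det A=1$ gives
\begin{equation}\label{sine}
|\sin(\varphi-\psi)|=\frac{|\det(\bv_n,\bfe)|}{|A\bv_n|\,|A\bfe|}.
\end{equation}
Discard the $\tau$ for which $A_*\bfe=0$ or $\bfe\parallel\bv_n(x_*)$. There are at most two per node. For the others, (\ref{sine}) has a zero of order exactly $2m$ at $x_*$. So the data are reproduced, and $\varphi-\psi$ touches a multiple of $\pi$ at $x_*$ without crossing it.

Away from the nodes, $\varphi-\psi$ is a multiple of $\pi$ only where $\bv_n\parallel\bfe$. The crossing is then upwards, because $\varphi_n'>0$ and $A$ preserves orientation. Thus $\varphi-\psi$ never crosses a multiple of $\pi$ downwards, and it cannot decrease by more than $\pi$ over any interval. The phase $\psi-\lambda t/2=\delta-(\varphi-\psi)$ of $S_{n,\tau}$ therefore rises by at most $\Delta+\pi$.

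Apply Lemma~\ref{l:comp} to $S$ and $S_{n,\tau}$. The function $D$ vanishes to order $2m$ at each node. Each $\tanh\frac{\theta-t_j}4$ maps $\Sigma$ conformally onto the unit disk, so Schwarz's lemma gives $|D|\le\prod_j|\tanh\frac{\theta-t_j}4|^2$ in $\Sigma$. This proves (\ref{main}). The discarded $\tau$ follow by continuity.
\end{proof}

If all nodes coincide and $\tau=h_n(x_1)$, Eq.~(\ref{sine}) gives a contact of order $2n+1$. In that case $T_z(\tau)$ is the ordinary diagonal approximant $P^n_n$ of $f$. Note also that (\ref{main}) is linear in $M$. If $S$ is bounded but no value is known, one may take $M=n$. The estimate then holds for all large $n$, at the cost of a factor $n$.

\section{A critical look at what the data can determine}

\subsection{A counterexample: amplitudes with no prescribed bound}

Some a priori information is unavoidable. Fix finitely many values and derivatives of $\delta$, and any finite set of points $w_k$ in the upper half-disk. By Hermite interpolation, there is a real polynomial $p$ for which
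\begin{equation}
e^{2ip(w)}\prod_k\frac{w-w_k}{w-\bar w_k}
\end{equation}
reproduces those data. This function is bounded, satisfies (A), and has exactly the zeros $w_k$. All the PAs built from the data are the same whatever the $w_k$ are. Hence neither the difference between consecutive orders nor any other function of the data alone is an error bound for all such amplitudes.

\subsection{Lower bounds for any method}

When $M$ and $\Delta$ are given, a pole can still be moved by a definite amount. This is so around every amplitude, and not only for some specially designed one.

\begin{lemma}\label{l:move}
Let $\theta_p$ be a simple zero of $S$. There are a neighbourhood $V$ of $\theta_p$ and a constant $c>0$ with the following property. For each $H$ analytic in $\Sigma$, real on the real axis and bounded by 1, there is $S_H\in\cA(M,\Delta)$ with exactly one zero $\theta_H$ in $V$, such that
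\[
|\theta_H-\theta_p|\ge c\,|H(\theta_p)|,\qquad |\delta_H-\delta|\le|H|\ \text{ on the real axis}.
\]
\end{lemma}

\begin{proof}
Work in the variable $w$. Choose $r$ so that $|w-w_p|\le2r$ lies in the open upper half-disk and contains no other zero. Let $V=\{|w-w_p|<r\}$. For $0<\eta<r/2$ put
\begin{equation}\label{Phi}
S_H=S\,\Phi,\qquad \Phi=\frac{1+\eta H/(w-w_p)}{1+\eta H/(w-\bar w_p)} .
\end{equation}
The denominator does not vanish in the upper half-disk, and the zero of $S$ cancels the pole at $w_p$. On the real axis $|\Phi|=1$, and the phase-shift changes by at most $\arcsin(\eta|H|/r)\le2\eta|H|/r$. Outside $V$ one has $|\Phi|\le(r+\eta)/(r-\eta)$, and the maximum principle extends the resulting bound on $S_H$ to $V$. Since $S$ satisfies (B) and (C) strictly, a small $\eta$, independent of $H$, gives $S_H\in\cA(M,\Delta)$.

The zeros of $S_H$ in $V$ solve $w-w_p+\eta H(w)=0$. By Rouch\'e's theorem there is exactly one, $w_H$. Cauchy's estimate gives $|H'|\le1/r$ in $V$, so
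\[
|w_H-w_p|=\eta|H(w_H)|\ge\eta|H(w_p)|-(\eta/r)\,|w_H-w_p| .
\]
Hence $|w_H-w_p|\ge\frac23\eta|H(w_p)|$, and distances in $w$ and $\theta$ are comparable on $V$.
\end{proof}

\begin{theorem}\label{t:low}
Let a procedure use $\delta$ and its derivatives at nodes $t_1,\dots,t_N$, where a node listed $m$ times supplies the orders $0,\dots,m-1$. Near any simple zero $\theta_p$ of $S$, its error on the pole is at least
\begin{equation}\label{low}
\frac c2\prod_{j=1}^N\Big|\tanh\frac{\theta_p-t_j}4\Big|
\end{equation}
either for $S$ or for another member of $\cA(M,\Delta)$. The constant $c$ does not depend on $N$ or on the nodes.
\end{theorem}

\begin{proof}
Take $H=\prod_j\tanh\frac{\theta-t_j}4$ in Lemma~\ref{l:move}. Then $S$ and $S_H$ have the same data, so the procedure gives the same answer for both.
\end{proof}

For the data of Sec.~2.1 each node is listed twice, and the product in (\ref{low}) is the one in (\ref{main}).

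\section{Determination of the resonance poles with guaranteed errors}

The basic object is the set
\begin{equation}\label{Z}
\cZ_n=\big\{\,z:\ \im z>0,\ \ \im\big[a(z)\,\overline{b(z)}\big]\ge0\,\big\},
\end{equation}
which is computed from the data and $M$, without $\Delta$. Consider first $n=1$. Then $a=e^{i\alpha_1}$ and $b=e^{i\alpha_1}[\beta_1/(x_1-z)-i]$, and (\ref{Z}) reads
\begin{equation}
\frac{\im z}{|z-x_1|^2}\le\frac{d\delta}{dz}(x_1)+\frac{\lambda}{1-x_1^2}.
\end{equation}
This is a causality inequality of Wigner's type: a resonance close to $x_1$ forces a steep phase. The higher orders shrink the allowed region onto the poles.

\begin{theorem}\label{t:poles}
\begin{itemize}
\item[(a)] All the zeros of $S$ lie in $\cZ_n$, and adding a node gives $\cZ_{n+1}\subset\cZ_n$.
\item[(b)] Inside any Jordan curve of the upper half-plane that does not meet $\cZ_n$, the functions $S$ and $S_{n,\tau}$ have the same number of zeros.
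\item[(c)] Every point where the inequality (\ref{Z}) is strict is a zero of some function that satisfies (A) and (B) and reproduces the data.
\item[(d)] $|S|\le\cE_n$ on $\cZ_n$.
\item[(e)] Let the nodes stay in a fixed compact interval as $n\to\infty$. In any compact subset of $\Sigma_+$, $\cZ_n$ shrinks onto the zeros of $S$. Near a zero of multiplicity $\mu$, all its points obey
\begin{equation}\label{rate}
|\theta-\theta_p|^\mu\le(1+o(1))\,\frac{\mu!\;\cE_n(\theta_p)}{|S^{(\mu)}(\theta_p)|}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $\det A=1$, $a$ and $b$ have no common zero. Condition (\ref{Z}) says that $-b/a$ lies in the closed upper half-plane. Equivalently, $0$ belongs to the image of that half-plane under $T_z$. By (\ref{T}), this disk contains $f(z)$. The disks are nested, because $A_{n+1}$ maps the half-plane into itself.

(b) For finite $\tau$ and $0\le\rho\le1$, the functions $T_z\big((1-\rho)h_n(z)+\rho\tau\big)$ are analytic, depend continuously on $\rho$, and can vanish only in $\cZ_n$. The argument principle gives the claim, and $\tau=\infty$ follows by continuity.

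(c) At such a point $z_0$, the number $\tau_0=-b(z_0)/a(z_0)$ has $\im\tau_0>0$. The automorphisms $k$ of the upper half-plane with $k(z_0)=\tau_0$ form a one-parameter family. Along it, the value of $k$ at a given real point takes each value in $\mathbb R\cup\{\infty\}$ once. So we may choose $k$ such that $\bfe(x)\parallel(k(x),1)^T$ avoids the kernel of $A_*$ at every node. Equation (\ref{sine}) also holds for this variable $\bfe$, and shows a contact of order at least $2m$. The required function is $e^{-i\lambda\theta}T_z(k(z))$.

(d) If $0$ lies in the disk, then $|f(z)|$ is at most the largest distance from $f(z)$ to the boundary circle. That circle consists of the points $T_z(\tau)$ with $\tau\in\mathbb R\cup\{\infty\}$, so (\ref{main}) applies.

(e) On a compact set, $\cE_n\le Cq^n$ with $q<1$. By (d), the points of $\cZ_n$ there are exponentially close to zeros of $S$. Since $|\nabla\ln\cE_n|=O(n)$, at such points $\cE_n(\theta)=(1+o(1))\,\cE_n(\theta_p)$. Expanding $S$ around $\theta_p$ in (d) gives (\ref{rate}).
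\end{proof}

Thus an isolated component of $\cZ_n$ that contains one zero of the approximant, and is surrounded by a curve as in (b) enclosing no other part of $\cZ_n$, contains exactly one resonance. This is a statement at finite $n$. By (b) and (e), every pole is found and spurious ones leave every compact subset of $\Sigma_+$. A layer along the real $z$ axis always remains in $\cZ_n$, since finitely many data cannot exclude an extremely narrow state. For simple poles, (\ref{rate}) and (\ref{low}) agree up to a constant factor, with no loss of powers of $n$.

\subsection{Application to $\pi\pi$ scattering}

Assume the usual analyticity in the plane cut along $s\le0$ and $s\ge s_{th}$, with at most power singularities at $s=0,\infty$, which are removed as in Sec.~2. The whole physical sheet is mapped onto the upper half-plane by
\begin{equation}
z=\frac{\sigma(s)}{\sigma(\widetilde s_{th})},\qquad \sigma(s)=\sqrt{1-s_{th}/s}.
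\end{equation}
The interval $(-1,1)$ now covers both rims of the elastic cut, and $\delta(-t)=-\delta(t)$. A datum at $s_0$ therefore supplies the two nodes $\pm t_0$. Since $\cosh(\theta/2)=(1-z^2)^{-1/2}$ is proportional to $\nu(s)=\sqrt{s/(\widetilde s_{th}-s)}$, each Taylor coefficient at $s_0$ reduces the error bound by the factor
\begin{equation}\label{factor}
\Big|\tanh\frac{\theta_p-t_0}4\,\tanh\frac{\theta_p+t_0}4\Big|
=\left|\frac{\nu(s_p)-\nu(s_0)}{\nu(s_p)+\nu(s_0)}\right| .
\end{equation}
Theorem~\ref{t:low} still holds if the competing amplitudes must share this symmetry, provided that $\mathrm{Re}\,\theta_p\ne0$. Indeed, $|H|$ is then even on the real axis, and it suffices to replace $\Phi(w)$ in (\ref{Phi}) by $\Phi(w)\overline{\Phi(-\bar w)}$, with $V$ disjoint from its mirror image. Part (c) of Theorem~\ref{t:poles}, in contrast, refers to (A) and (B) alone.

The factor (\ref{factor}) is the pseudo-hyperbolic distance from $s_0$ to $s_p$ in the plane cut along $s\le0$ and $s\ge\widetilde s_{th}$. This domain strictly contains both the disk of Ref.~\cite{SC} and the domain of the conformal variable of Ref.~\cite{MSC}. By Schwarz's lemma, (\ref{factor}) is strictly smaller than the factors that de Montessus' theorem provides in those two cases. Table~\ref{tab} gives two examples. The same factor governs conformal expansions of the effective-range function~\cite{Caprini}, but only after all the zeros of the amplitude in the domain have been identified and removed. No such knowledge is needed here.

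\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $\sqrt{s_p}$ (MeV) & $s_0$ (GeV$^2$) & $P^N_1$ in $s$~\cite{SC} & $P^N_1$, conformal~\cite{MSC} & Eq.~(\ref{factor})\\ \hline
$\rho(770)$ & $763.7-72i$ & 0.60 & 0.29 & 0.124 & 0.117\\
$f_0(500)$ & $457-279i$ & 0.25 & 1.6 & 0.44 & 0.36\\ \hline
\end{tabular}
\caption{Error factor per Taylor coefficient, evaluated from the closed formulas with $s_{th}=0.078$~GeV$^2$, $\widetilde s_{th}=0.984$~GeV$^2$ and the poles quoted in Refs.~\cite{SC,CMRS}. The $P^N_1$ columns assume that no other pole interferes, and the conformal map is recentered at $s_0$. A value above 1 means that the pole lies outside the disk.}
\label{tab}
\end{table}

\subsection{Application to data with errors}

Suppose that $\delta$ is measured on a compact interval $E$ of the real $\theta$ axis. Let $u$ map $\Sigma\setminus E$ conformally onto a ring $1<|u|<R$, with $E$ going to the inner circle and $u^\#=u$. Then $\xi=(u+1/u)/2$ maps $\Sigma$ onto an ellipse and $E$ onto $[-1,1]$. This is the variable of Cutkosky, Deo and Ciulli~\cite{CD}. The harmonic measure of $E$ in $\Sigma\setminus E$ is
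\begin{equation}
\omega(\theta)=1-\frac{\ln|u(\theta)|}{\ln R}.
\end{equation}

Consider first two members of $\cA(M,\Delta)$ whose phase-shifts differ by at most $\epsilon<1$ on $E$. The maximum principle for $\ln|D|$ in $\Sigma\setminus E$ gives $|D|\le\epsilon^\omega$, so Lemma~\ref{l:comp} yields
\begin{equation}\label{det}
|S_1-S_2|\le2M\Big(\cot\frac y4\Big)^{2\Delta/\pi}\epsilon^{\,\omega(\theta)}.
\end{equation}
This bounds the spread among all admissible parameterizations, which is the problem raised in Ref.~\cite{CMRS}. By the maximum principle, $\omega$ is strictly larger than the harmonic measure of $E$ in $\Sigma_+$, which is the exponent obtained without unitarity.

The exponent cannot be increased. For $L\ge1$, the scaled Chebyshev polynomial $H_L=(u^L+u^{-L})/(2R^L)$ in $\xi$ is admissible in Lemma~\ref{l:move}, and
\begin{equation}\label{cheb}
|H_L|\le R^{-L}\ \text{ on }E,\qquad |H_L(\theta_p)|\ge\tfrac12\big(1-|u(\theta_p)|^{-2}\big)R^{-L\omega(\theta_p)} .
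\end{equation}
Taking $R^{-L}\le\epsilon<R^{1-L}$ moves a simple pole by at least a constant times $\epsilon^{\omega(\theta_p)}$.

We turn now to statistical errors. Divide $E$ into $N\ge2$ bins $I_j$ of length at most $c_0/N$. Let $d_j$ be independent Gaussian measurements of $\delta(t_j)$, $t_j\in I_j$, with a fixed variance $\varsigma^2>0$. Let $Y$ be the step function equal to $e^{2\varsigma^2}e^{2id_j}$ on $I_j$; this value has mean $S(t_j)$. With $\xi=\cos\phi$ on $E$, define
\begin{equation}\label{norm}
c_k(F)=\frac2\pi\int_{-1}^1F\sin k\phi\;d\xi,\qquad
\|F\|^2=\sum_{k\ge1}\frac{|c_k(F)|^2}{(1+|k-L|)^2},\qquad
L=\Big\lceil\frac{\ln N}{2\ln R}\Big\rceil .
\end{equation}
The weights single out the modes where signal and noise are comparable. This is what keeps a factor $\ln N$ out of the rate.

As fitting functions we take the members of $\cA(M,\Delta+\pi)$ of the form $e^{-i\lambda\theta}P(z)$, with $P$ rational of degree at most $n$. Let $\widehat S$ minimize $\|Y-\widehat S\|$ among them, to within $1/N$. Below, $C$ denotes constants that depend only on $E,M,\Delta,c_0,\varsigma$ and on the compact set considered.

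\begin{theorem}\label{t:stat}
There is a constant $C_1=C_1(E,M,\Delta)$ such that, for any order $n\ge C_1\ln N$ and on any compact subset of $\Sigma_+$,
\begin{equation}\label{stat}
|\widehat S(\theta)-S(\theta)|\le X\,N^{-\omega(\theta)/2},
\end{equation}
where the random variable $X$ satisfies $\mathbb E X^2\le C$. Let $\theta_p$ be a simple zero of $S$. For any confidence level below 1 and all large $N$, $\widehat S$ has exactly one zero near $\theta_p$, at a distance $O(N^{-\omega(\theta_p)/2})$.

Conversely, there is $c'>0$ such that every estimator errs by at least $c'N^{-\omega(\theta_p)/2}$ with probability at least $1/4$, either for $S$ or for another member of $\cA(M,\Delta)$.
\end{theorem}

\begin{proof}
\emph{Noise.} The variance of $c_k(Y-S)$ is at most $C\sum_j|I_j|^2\le C/N$, uniformly in $k$. Its mean is at most $C/N$ times the total variation of $\delta$ on $E$. That variation is at most $\Delta+\lambda|E|$, because $\varphi$ is monotonic. The weights in (\ref{norm}) have a sum smaller than 3, so $\mathbb E\|Y-S\|^2\le C/N$.

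\emph{Approximation.} Take the approximant $S_{n,\tau}$ with all its nodes at one point of $E$ and a non-exceptional $\tau$. By Theorem~\ref{t:pade} it is one of the fitting functions, and its proof gives $|D|\le q^n$ on $E$, with $q=\tanh^2(|E|/4)$. By (\ref{D}), for $0<\gamma\le1$,
\[
|S-S_{n,\tau}|\le2\min\big(1,\,q^n/|J_1J_2|\big)\le2q^{\gamma n}|J_1J_2|^{-\gamma}\qquad\text{on }E.
\]
We have $\ln\coth(|x|/4)\le\ln^+(1/|x|)+Ce^{-|x|/2}$, and every unit interval has bounded $d\varphi$-mass. So (\ref{J}) gives, for either of the two functions $J$ and for $t\in E$,
\[
-\ln|J(t)|\le C+\int\ln^+\frac1{|t-t'|}\,d\mu(t').
\]
Here $\mu$ is $d\varphi/\pi$ restricted to the points within distance 1 of $E$. Its mass $|\mu|$ is at most some $m_0=m_0(E,M,\Delta)\ge1$. With $\gamma=1/(4m_0)$, Jensen's inequality gives
\[
|J(t)|^{-2\gamma}\le C\int\max\big(1,|t-t'|^{-1/2}\big)\,\frac{d\mu(t')}{|\mu|},
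\]
and so $\int_E|J|^{-2\gamma}dt\le C$. By the Cauchy--Schwarz inequality,
\[
\|S-S_{n,\tau}\|\le C\int_E|S-S_{n,\tau}|\,dt\le Cq^{\gamma n}\le C/N
\]
for a suitable $C_1$. The definition of $\widehat S$ then gives $\|\widehat S-S\|\le2\|Y-S\|+C/N$.

\emph{Continuation.} Apply Lemma~\ref{l:comp} to $\widehat S$ and $S$, and put $F=\widehat S-S$. Then $D=GF$ on $E$, where $G=e^{i\lambda\theta}J_1J_2/(2i)$ is analytic and bounded by $M$ in $\Sigma$. Hence $G=\sum_{l\in\mathbb Z}g_lu^l$ with $|g_l|\le MR^{-|l|}$. The $c_k(F)$ are the sine coefficients of $F\sin\phi$. Extending them as an odd sequence, we get $c_k(D)=\sum_lg_l\,c_{k-l}(F)$. For $k\ge1$,
\[
|c_{k-l}(F)|\le\|F\|\,(1+|l|)(1+|k-L|),\qquad\text{so}\qquad |c_k(D)|\le C\|F\|\,(1+|k-L|).
\]
On the other hand,
\[
(u-u^{-1})\,D=\sum_{k\ge1}c_k(D)\,(u^k-u^{-k}),
\]
and $|D|\le1$ gives $|c_k(D)|\le2R^{1-k}$. Use the first bound for $k\le L$ and the second for $k>L$. On a compact subset of $\Sigma_+$, $|u|$ stays away from 1 and $R$, so both sums are dominated by $k\approx L$:
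\[
|D|\le C\big(\|F\|+R^{-L}\big)|u|^L\le C\big(1+\sqrt N\,\|F\|\big)N^{-\omega/2}.
\]
Together with (\ref{comp}) and the two previous steps, this proves (\ref{stat}).

\emph{The pole.} By Chebyshev's inequality, $X\le X_0$ at the chosen confidence level for some constant $X_0$. On the circle $|\theta-\theta_p|=r_N=8X_0N^{-\omega(\theta_p)/2}/|S'(\theta_p)|$, and for large $N$, we have $|S|\ge4X_0N^{-\omega(\theta_p)/2}$. Since $r_N\ln N\to0$, the right-hand side of (\ref{stat}) is at most half of this. Rouch\'e's theorem gives one zero of $\widehat S$ inside the circle. Applied on a small fixed circle, it shows that there is no other nearby.

\emph{Lower bound.} Use Lemma~\ref{l:move} with $H=\min(1,\varsigma)H_L$. By (\ref{cheb}), the two poles are separated by at least $2c'N^{-\omega(\theta_p)/2}$. The Kullback--Leibler divergence between the two laws of the data is
\[
\sum_j\frac{(\delta_H(t_j)-\delta(t_j))^2}{2\varsigma^2}\le\frac{NR^{-2L}}2\le\frac12 .
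\]
By Pinsker's inequality, their total variation distance is at most $1/2$. The events that an estimator lies closer than $c'N^{-\omega(\theta_p)/2}$ to one pole or to the other are disjoint. Hence the two failure probabilities add up to at least $1/2$.
\end{proof}

The theorem puts no upper limit on $n$. Once the fitting functions obey (A)--(C), raising the order does not spoil the rate. The compromise between truncation and statistical errors that had to be made in Ref.~\cite{SC} is then unnecessary.

\section{Conclusions}

Unitarity and a bound on the physical sheet are enough to replace de Montessus' theorem by a stronger one. The number of poles need not be known, and the truncation error obeys the explicit bound (\ref{main}). The inequality (\ref{Z}) encloses the poles at finite order and can certify their existence. For simple poles, the precision reached from exact data, Eq.~(\ref{rate}), and from $N$ noisy measurements, $N^{-\omega/2}$, is the best possible up to constant factors.

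The optimality refers to phase-shift data and hypotheses (A)--(C). Crossing symmetry, as used in Roy equations, or the modulus of a form-factor are additional information and may allow a better precision. Inelastic amplitudes are covered only when all the open channels are known. The constant $M$ has to come from theory, although it enters the error only linearly, and Sec.~3.1 shows that some input of this kind cannot be avoided. The fit of Sec.~4.2 is a non-convex minimization, and we have not evaluated the constants in Theorem~\ref{t:stat}. No experimental data have been analyzed here.

\end{document}
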